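\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newcommand{\lcs}{\operatorname{lcs}}

\title{\bf A Short Proof of an Upper Bound\\ for Critical Sets in Latin Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A critical set is a set of entries which determines a Latin square, and from
which no entry can be spared. Write $\lcs(n)$ for the greatest size of such a
set in order $n$. Bean and Mahmoodian proved that $\lcs(n)\le n^2-3n+3$. We give
a short, self-contained proof for every $n$, with no division into cases. It
rests on one observation: at every cell of a critical set some symbol is absent
from both the row and the column, and at some cell two symbols are.
\end{abstract}

\section{Introduction}

Nelder \cite{nelder} asked in 1977 how small and how large a critical set of
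order $n$ can be. A recent preprint of Bean \cite{scs} shows that the least size
is $\lfloor n^2/4\rfloor$. For the greatest size, Curran and van Rees \cite{cvr}
obtained $\lcs(n)\le n^2-n$, and Bean and Mahmoodian \cite{bm} lowered this to
\[
\lcs(n)\le n^2-3n+3 .
\]
This is the theorem of Chapter~4 of Bean's thesis \cite{thesis}, and it is the
result proved here. Lower bounds for $\lcs(n)$ are due to Stinson and van Rees
\cite{svr} and to Hatami and Mahmoodian \cite{hm}. For the related premature
partial Latin squares, Brankovi\'c, Hor\'ak, Miller and Rosa \cite{bhmr} showed
that at least $3n-4$ cells are empty. An upper bound for $\lcs(n)$ of the form
$n^2-7n/2+o(n)$, which is better for large $n$ but does not give the theorem for
small $n$, is due to Hor\'ak, Aldred and Fleischner \cite{haf}. (This last result
is quoted from memory, and is not used below.)

The closest earlier work is the original proof in \cite{bm} and
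\cite[Section~4.2]{thesis}. From it we take the count of cells whose row and
column both lack a given symbol, the remark that a nearly full row forces a
symbol to be absent, and the use of a second completion. The difference is that
we first prove a \emph{strict} inequality for this count, valid for every
non-empty critical set. Most of the original argument then becomes unnecessary.

Section~\ref{defs} fixes the terminology, Section~\ref{small} looks at small
orders, and Section~\ref{main} contains the whole proof. The limit of the method
is noted in Section~\ref{questions}, and Section~\ref{conclusion} compares the
two proofs.

\section{Definitions}\label{defs}

A {\it Latin square} $L$ of order $n$ is an $n\times n$ array each of whose rows
and columns is a permutation of the symbols $1,\dots,n$. We identify $L$ with its
set of {\it entries} $(i,j;L_{ij})$, and view a subset of $L$ as an array in which
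some cells may be empty. A subset $C$ of $L$ is a {\it critical set} for $L$ if no
other Latin square of order $n$ contains $C$, while for each $t\in C$ some other
one contains $C\setminus\{t\}$.

A {\it conjugate} of a set of entries is obtained by applying one permutation of
the three coordinates to all of its entries. Each such operation permutes the
Latin squares of order $n$ and preserves inclusion. Hence a conjugate of a
critical set is a critical set of the same order and size.

Given $C\subseteq L$, we call the symbol $k$ {\it free} at the cell $(i,j)$ if $k$
occurs neither in row $i$ of $C$ nor in column $j$ of $C$. The cell may be filled
or empty.

\section{Small values of $\lcs(n)$}\label{small}

This section is for illustration only. The values below, taken from
\cite{thesis}, show that the bound is attained for $n=2,3,4$.
\[
\begin{array}{c|cccccc}
n        &1&2&3&4&5&6\\ \hline
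\lcs(n)  &0&1&3&7&11&18\\
n^2-3n+3 &1&1&3&7&13&21
\end{array}
\]
Here are two subsets of one Latin square of order 4.
\[
\begin{array}{c@{\qquad}c@{\qquad}c}
\begin{array}{|c|c|c|c|}\hline
1&2&3&4\\ \hline 2&1&4&3\\ \hline 3&4&1&2\\ \hline 4&3&2&1\\ \hline
\end{array}
&
\begin{array}{|c|c|c|c|}\hline
\phantom{1}& & & \\ \hline &1& &3\\ \hline & &1&2\\ \hline &3&2&1\\ \hline
\end{array}
&
\begin{array}{|c|c|c|c|}\hline
 & &3&4\\ \hline 2&1& & \\ \hline & &1&2\\ \hline 4&3& & \\ \hline
\end{array}
\\
L&C&P
\end{array}
\]
The set $C$ is a critical set of size 7 (see \cite{svr}). It is what remains when
a row, a column and a symbol are deleted from $L$. The set $P$ has size 8, and
exactly one symbol is free at each of its sixteen cells, so it also determines
$L$. The second assertion of the next lemma shows that $P$ is not critical.

\section{Non-critical sets}\label{main}

\begin{lemma}\label{free}
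Let $C$ be a non-empty critical set for $L$. Then at least one symbol is free at
every cell, and at least two symbols are free at some cell.
\end{lemma}

\begin{proof}
If $(i,j)$ is empty in $C$, then $L_{ij}$ is free there. Now let $(i,j;k)\in C$,
and let $M\ne L$ be a Latin square containing $C\setminus\{(i,j;k)\}$. As $M$ does
not contain $C$, we have $M_{ij}\neq k$. The symbol $M_{ij}$ occurs nowhere else in
row $i$ or column $j$ of $M$, so it is free at $(i,j)$.

Fix one such entry and one such $M$. Two permutations cannot differ in just one
place. Thus $L$ and $M$ differ at a cell $(i,j')$ with $j'\ne j$, and therefore
also at a cell $(i',j')$ with $i'\ne i$. All entries of $C$ in row $i'$ or column
$j'$ belong to both $L$ and $M$. Hence $(i',j')$ is empty in $C$, and the distinct
symbols $L_{i'j'}$ and $M_{i'j'}$ are both free there.
\end{proof}

\begin{theorem}[Bean and Mahmoodian]\label{bound}
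For every $n\ge1$, no critical set of order $n$ has more than $n^2-3n+3$ entries.
\end{theorem}

\begin{proof}
Suppose that the critical set $C\subseteq L$ is a counterexample. It is non-empty,
since $n^2-3n+3>0$. Its conjugates are counterexamples too, so each statement we
prove about $C$ also holds with the roles of rows, columns and symbols permuted.

\medskip\noindent
{\it Some symbol occurs at least $n-1$ times in $C$.} Let $d_k$ be the number of
entries of $L\setminus C$ with symbol $k$, so that
$\sum_k d_k=|L\setminus C|\le 3n-4$. The symbol $k$ is absent from exactly $d_k$
rows and $d_k$ columns of $C$, so it is free at exactly $d_k^2$ cells. By
Lemma~\ref{free},
\begin{equation}\label{squares}
\sum_{k=1}^n d_k^2>n^2 .
\end{equation}
If every $d_k$ were at least 2, then every $d_k$ would be at most
$3n-4-2(n-1)=n-2$, and we would have
\begin{align*}
0\le\sum_{k=1}^n(d_k-2)(n-2-d_k)
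 &= n\sum_{k=1}^n d_k-2n(n-2)-\sum_{k=1}^n d_k^2\\
 &< n(3n-4)-2n(n-2)-n^2=0 .
\end{align*}
So $d_k\le1$ for some $k$, as claimed.

\medskip\noindent
{\it Some symbol does not occur in $C$.} By conjugacy, some row of $C$ has at
least $n-1$ entries, and so lacks at most one symbol. By Lemma~\ref{free} each of
the $n$ cells of this row has a free symbol, which must be that same symbol. It is
therefore absent from every column of $C$.

\medskip
By conjugacy again, $C$ also has an empty row and an empty column. The absent
symbol, the empty row and the empty column each account for $n$ entries of
$L\setminus C$, and any two of them share exactly one entry. Hence
$|L\setminus C|\ge 3n-3$, a contradiction.
\end{proof}

\section{Conjectures and Questions}\label{questions}

Theorem~\ref{bound} is the best bound that the conclusion of Lemma~\ref{free} can
give. To see this, let $n\ge2$, and delete from any Latin square $L$ a row $i$, a
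column $j$ and a symbol $k\ne L_{ij}$. Exactly $n^2-3n+3$ entries remain. The
symbol $k$ is free everywhere, all $n$ symbols are free at $(i,j)$, and every
conjugate has the same form.

The conjecture $\lcs(n)\le n^2-n^{3/2}$ of \cite{bm,thesis} therefore needs more
information about the square $M$, of which we examined only three cells. A weaker
form of it is the following.

\begin{question}
Does $(n^2-\lcs(n))/n$ tend to infinity with $n$?
\end{question}

\section{Conclusion}\label{conclusion}

The proof in \cite{bm,thesis} characterises critical sets by Latin interchanges,
proves one lemma on rows with one empty cell and another on rows with $m$ empty
cells, and then separates three cases according to the fullest row. The third case
first reaches $n^2-3n+4$. That exact size is then excluded by averaging, over the
filled cells, the number of symbols in the row or column of the cell, tracing
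equality back through the estimates, and showing that an entry can be removed.

The second assertion of Lemma~\ref{free} is a direct form of the idea in that last
step, with no assumption on the size of $C$. It gives (\ref{squares}), which deals
with all sizes above $n^2-3n+3$ at once. The Latin interchanges, the lemma on $m$
empty cells, the intermediate bound, the case division and the analysis of equality
are no longer needed. What remains is one inequality, followed by the count of a
row, a column and a symbol that appears in the first of the original cases.

\end{document}
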